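\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathscr L}
\newcommand{\sK}{\mathscr K}
\newcommand{\sC}{\mathscr C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{\bf A Short Proof of Well-Posedness for Degenerate SDE with H\"older-Dini Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F.-Y. Wang and X. Zhang on strong well-posedness of degenerate SDEs whose drift is H\"older-Dini continuous of order $\frac23$ in the position and Dini continuous in the velocity, and whose noise coefficient need not be Lipschitz. The analytic part consists of two applications of Duhamel's formula, which close in a single supremum norm. The proof needs less spatial regularity than the original one and also gives weak uniqueness. The original statement requires a correction: we show that uniqueness can fail when the matrix transmitting the noise oscillates rapidly in time. The condition we add is automatic when this matrix is continuous in time, and it is necessary for the gradient estimate underlying the original proof.
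\end{abstract}

\section{Introduction}

Peano's equation $\dot x=\mathrm{sgn}(x)|x|^\alpha$, $0<\alpha<1$, has infinitely many solutions starting from zero. By the theorems of Zvonkin \cite{Zv} and Veretennikov \cite{Ve}, adding a Brownian motion restores uniqueness. The question is harder when the noise reaches some coordinates only through the drift. Write $z=(x,v)\in\R^{d_1}\times\R^{d_2}=\R^d$ and consider the following SDE for $Z_t=(X_t,V_t)$:
\begin{equation}\label{SDE}
\dif Z_t=b_t(Z_t)\dif t+(0,\sigma_t(Z_t)\dif W_t),\qquad Z_0=z.
\end{equation}
Here $W$ is a $d_2$-dimensional Brownian motion, and $b=(b^{(1)},b^{(2)})$ and the $d_2\times d_2$ matrix $\sigma$ are measurable and locally bounded on $[0,\infty)\times\R^d$. The generator is
$$
\sL_t=\tr(\Sigma_t\nabla_v^2)+b_t\cdot\nabla,\qquad \Sigma_t:=\tfrac12\sigma_t\sigma_t^*.
$$

Chaudru de Raynal \cite{Ch} proved strong well-posedness for Lipschitz $\sigma$ and H\"older $b$, with an exponent larger than $\frac23$ in $x$. Wang and Zhang \cite[Theorem 1.2]{WZ} reached the exponent $\frac23$ up to a Dini factor, and allowed Dini continuity in $v$ and a non-Lipschitz $\sigma$. Other methods were later developed by Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} for chains of equations, and by Hao, Wu and Zhang \cite{HWZ} for stable noise. Both take $\sigma$ Lipschitz and H\"older exponents strictly above the threshold. Our aim is a short proof of the endpoint theorem of \cite{WZ}. We do not treat the further results of that paper on stability and flows.

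An increasing function $\phi:(0,\infty)\to(0,\infty)$ is a \emph{Dini function} if $\int_0^1\phi(r)r^{-1}\dif r<\infty$; we put $\phi(0)=0$. As in \cite{WZ}, let $\sC$ consist of the positive $\gamma\in C^1((0,\infty))$ with
$$
\int_0^1\frac{\dif r}{r\gamma(r)}=\infty,\qquad \liminf_{r\downarrow0}\Big(\frac{\gamma(r)}4+r\gamma'(r)\Big)>0 .
$$
The second condition says that $(r^{1/4}\gamma(r))'\ge cr^{-3/4}$ near zero, for some $c>0$. Hence, for small $r$,
\begin{equation}\label{gam}
r^{1/4}\gamma(r)\ \text{is increasing},\qquad c\le\gamma(r)\le Cr^{-1/4}.
\end{equation}

We denote by $|\cdot|$ the Euclidean norm of vectors, matrices and tensors. The following conditions are imposed for every $n\in\N$.

\begin{enumerate}
\item[\bf(A1)] {\bf(Hypoellipticity)} $\sigma^{-1}$ and $\nabla_vb^{(1)}$ exist and are locally bounded. For each $z$ there is $c=c(n,z)>0$ such that $B_t:=\nabla_vb^{(1)}_t(z)$ satisfies, for $0\le s<t\le n$,
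\begin{equation}\label{hyp}
\max_{r\in[s,t]}\Big|\int_s^rB_q^*\xi\,\dif q\Big|\ge c(t-s)|\xi|,\qquad \xi\in\R^{d_1}.
\end{equation}
\item[\bf(A2)] {\bf(Regularity of $b$)} The maps $\nabla_vb_t^{(1)}$, $t\le n$, are equicontinuous at each point. For some Dini function $\phi_n$ and all $t,|x|,|x'|,|v|,|v'|\le n$,
\begin{align*}
|b_t(x,v)-b_t(x',v)|&\le|x-x'|^{2/3}\phi_n(|x-x'|),\\
|b^{(2)}_t(x,v)-b^{(2)}_t(x,v')|&\le\phi_n(|v-v'|).
\end{align*}
\end{enumerate}

In place of \eqref{hyp}, \cite{WZ} assumes only a bound on $(B_tB_t^*)^{-1}$. This implies \eqref{hyp} when $B_t$ is continuous in $t$. For measurable $B_t$ it does not, and Theorems 1.1 and 1.2 of \cite{WZ} are then false as stated; see Section 1.3.

\subsection{Weak solutions}

\begin{enumerate}
\item[\bf(A3$'$)] For $t,|z|,|z'|\le n$, $\ |\sigma_t(z)-\sigma_t(z')|\le|z-z'|^{2/3}\phi_n(|z-z'|)$.
\end{enumerate}

\begin{thm}\label{TW}
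Assume {\bf(A1)}, {\bf(A2)} and {\bf(A3$'$)}. If $b$ and $\sigma$ have at most linear growth, locally uniformly in time, then \eqref{SDE} has a weak solution, unique in law.
\end{thm}

\paragraph{Remark 1.1.} Apart from \eqref{hyp}, these hypotheses follow from those of \cite[Theorem 1.1]{WZ}. The only point to check is the equicontinuity in {\bf(A2)}, since \cite{WZ} assumes a Dini modulus for $\nabla_vb^{(1)}$ in $v$ alone. Comparing $\nabla_vb^{(1)}$ with difference quotients of step $\ell$ gives, locally,
$$
|\nabla_vb_t^{(1)}(x,v)-\nabla_vb_t^{(1)}(x',v)|\le C\big(\ell^{-1}|x-x'|^{2/3}+\phi_n(\ell)\big),
$$
and we may take $\ell=|x-x'|^{1/3}$.

\subsection{Strong solutions}

\begin{enumerate}
\item[\bf(A3)] {\bf(Regularity of $\sigma$)} For some $\gamma_n\in\sC$ and all $t,|z|,|z'|\le n$,
$$|\sigma_t(z)-\sigma_t(z')|\le|z-z'|\sqrt{\gamma_n(|z-z'|)}.$$
\end{enumerate}
By \eqref{gam} such a $\sigma$ is locally $\frac78$-H\"older continuous, so {\bf(A3$'$)} holds after enlarging $\phi_n$. The main result is the following.

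\begin{thm}\label{TS}
\begin{enumerate}
\item[$(1)$] Under {\bf(A1)}, {\bf(A2)} and {\bf(A3)}, for each $z\in\R^d$ equation \eqref{SDE} has a pathwise unique strong solution up to its explosion time $\zeta$.
\item[$(2)$] If $b$ and $\sigma$ are independent of $x$, the conclusion requires only {\bf(A3)}, local boundedness of $\sigma^{-1}$, and the last inequality in {\bf(A2)}.
\item[$(3)$] In either case, suppose that $1\le H\in C^2(\R^d)$ tends to infinity at infinity, and that $\sL_tH\le\Phi(t)H$ with $\Phi$ positive and increasing. Then $\zeta=\infty$ a.s. If also
\begin{equation}\label{Lya}
|\sigma_t^*\nabla_vH|^2\le\Phi(t)H^{2-\alpha}
\end{equation}
for some $\alpha\in(0,1]$, then for each $\alpha'\in[0,\alpha)$ there is an increasing function $\Psi$ with
\begin{equation}\label{mom}
\E\exp\Big[\sup_{t\le T}H(Z_t)^{\alpha'}\Big]\le\Psi(T)\exp\big[H(z)^\alpha\big],\qquad T>0,\ z\in\R^d.
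\end{equation}
\end{enumerate}
\end{thm}

\paragraph{Remark 1.2.} (1) Assumption (A) of \cite{WZ} has two alternatives. The first is {\bf(A3)}, with the smaller modulus $\phi_n^{7/2}$ for $b^{(2)}$ in $v$. The second allows the modulus $\phi_n$ and imposes {\bf(A3)} in $x$, but requires $\nabla_v\sigma$ to be locally bounded and almost Lipschitz in $x$. By \eqref{gam} and Remark 1.1, each alternative implies {\bf(A2)} and {\bf(A3)}. Theorem \ref{TS} needs neither the power $\frac72$ nor the derivative of $\sigma$. It also drops the slow variation of $\phi_n$ and the Dini condition on $\nabla_vb^{(1)}$.

(2) In \cite{WZ}, \eqref{Lya} appears as $|\nabla_vH|^2\le CH^{2-\alpha}$, which implies \eqref{Lya} if $\sigma$ is bounded on finite time intervals. For unbounded $\sigma$ the factor $\sigma^*$ cannot be omitted. Take $\dif X=V\dif t$, $\dif V=\sqrt{1+V^2}\,\dif W$, $V_0=1$ and $H=1+x^2+v^2$. Then $\sL H\le2H$ and $|\nabla_vH|^2\le4H$. But It\^o's formula gives $\E V_t^{2k}\ge\e^{k(2k-1)t}$ for all $k\in\N$, so the left side of \eqref{mom} is infinite for every $\alpha'>0$.

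\subsection{The hypoellipticity condition}

It suffices to check \eqref{hyp} for small $t-s$. It therefore holds if $B_t$ has rank $d_1$ and is continuous in $t$. In particular it adds nothing to the assumptions of \cite{WZ} for autonomous equations. It also holds if $B_t$ is measurable with values in a compact convex set of matrices of rank $d_1$, because its averages lie in that set. This covers the convexity assumption of \cite{DM,Ch,CHM}. Remark 2.1 shows that \eqref{hyp} is necessary for the gradient estimate used in \cite{WZ}, and the next example shows that the rank condition alone does not give uniqueness.

\paragraph{Example 1.1.} Let $d_1=d_2=1$. For each $k\ge0$, cut $(2^{-k-1},2^{-k}]$ into an even number of equal intervals of length at most $2^{-4(k+1)}$, and let $B_t$ be alternately $1$ and $-1$ on them. Put $B_t=1$ elsewhere. Then $\Gamma_t:=\int_0^tB_s\dif s$ satisfies $|\Gamma_t|\le t^4$ on $[0,1]$. The system
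$$
\dif X_t=(F(X_t)+B_tV_t)\dif t,\quad \dif V_t=\dif W_t,\quad X_0=V_0=0,\qquad F(x):=8\,\mathrm{sgn}(x)|x|^{3/4},
$$
has $B_tB_t^*=1$. It satisfies the hypotheses of Theorems 1.1 and 1.2(1) of \cite{WZ}, with $\phi(r)$ a multiple of $(\log(\e+r^{-1}))^{-2}$.

Set $I_t=\int_0^tB_sW_s\dif s=\Gamma_tW_t-\int_0^t\Gamma_s\dif W_s$. By Doob's inequality, $\E\sup_{s\le t}I_s^2\le Ct^9$ for $t\le1$. Thus $\sum_k2^{8k}\sup_{s\le2^{-k}}I_s^2<\infty$ a.s., and $|I_t|\le t^4$ on a random interval $[0,\tau]$ with $\tau>0$. The equation for $y=X-I$ is
$$\dot y_t=F(y_t+I_t),\qquad y_0=0.$$
Approximate $F$ uniformly and monotonically by Lipschitz functions, from above and from below. The corresponding solutions converge monotonically to adapted global solutions $y^+$ and $y^-$. On $[0,\tau]$ the function $2t^4$ is a subsolution, since $F(2t^4+I_t)\ge F(t^4)=8t^3$. Comparison for the Lipschitz equations gives $y_t^+\ge2t^4$ there, and likewise $y_t^-\le-2t^4$. So $X^\pm=y^\pm+I$ give two strong solutions with $X_t^-<0<X_t^+$ on $(0,\tau]$. Both pathwise uniqueness and uniqueness in law fail.

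\medskip
The step of \cite{WZ} that breaks down is the derivative formula in its Section 2.4. The control chosen there requires the integrals of $(t-r)(r-s)B_rB_s^*$ and $(t-r)(r-s)B_rB_r^*$ over $r\in[s,t]$ to agree, which is not so in general.

\subsection{Method}

As in \cite{Ch,WZ}, we use Zvonkin's transformation in the form of \cite{FGP}. The difficulty is to bound
$$N=\|\nabla u\|_\infty+\|\nabla\nabla_vu\|_\infty$$
for the solution $u$ of a backward Kolmogorov equation. In \cite{WZ} this is done through a coupled system of estimates which also involves a H\"older norm of $\nabla u$ and a modulus of continuity of $\nabla_v^2u$. The tools are Bismut formulas, slowly varying functions, a semigroup characterization of H\"older-Dini spaces and a Volterra-Gronwall inequality.

We use none of these and bound $N$ in terms of itself. The part of $u$ with $x$-frequency $r^{-3}$ solves the same equation with a source of size $r^2\phi(r^3)(1+N)$. In time $Kr^2$, with $K$ large, the frozen Gaussian semigroup contracts this part, and on that time scale the freezing errors can be absorbed. Its contribution to $\nabla_xu$ and $\nabla_x\nabla_vu$ is then at most $C\phi(r^3)(1+N)$. The Dini condition says exactly that these bounds are summable over dyadic frequencies.

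Several ingredients are borrowed. Freezing along a characteristic is used in \cite{DM,Ch,WZ}, and working with approximate solutions of the PDE follows \cite{Ch}. Commuting the equation with a smoothing operator in $x$ appears in \cite{WZ}, and with dyadic blocks in \cite{HWZ}, which is the closest work in method. Mollifying a coefficient at a frequency-dependent scale is the familiar symbol smoothing \cite{Ta}. The final Osgood argument is classical, cf.\ \cite{FZ}. The simplification comes from combining these devices in the one-frequency estimate of Lemma \ref{high}.

Section 2 contains two elementary lemmas. Section 3 proves the estimate for the parabolic equation, and Section 4 deduces the theorems.

\section{Preparations}

In Sections 2 and 3 we fix $\kappa\ge1$ and $T\le1$, and $\|\cdot\|$ is the supremum norm in all variables. \emph{Constants $C$ in these two sections depend only on $\kappa$ and the dimensions.} A measurable function is called \emph{smooth} if it is bounded together with all its spatial derivatives. A smooth $w$ on $[0,T]\times\R^d$ is \emph{regular} if $w_t=w_0+\int_0^t\partial_qw_q\dif q$ with $(1+|z|^2)^{-1/2}\partial_tw$ smooth. It\^o's formula applies to regular functions.

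Any Dini function $\phi_0$ is dominated on $[0,1]$ by
\begin{equation}\label{maj}
\phi(r):=\int_1^\infty\frac{\phi_0(rq\wedge1)}{q^2}\dif q=r\int_r^\infty\frac{\phi_0(q\wedge1)}{q^2}\dif q .
\end{equation}
Here $\phi$ is increasing and $\phi(r)/r$ is decreasing, and $\phi$ is Dini by Fubini's theorem. We fix a function $\phi$ with these three properties and put $\psi(r):=r^{2/3}\phi(r)$. Then
\begin{equation}\label{dbl}
\phi(\lambda r)\le(1+\lambda)\phi(r),\qquad\psi(\lambda r)\le(1+\lambda)^2\psi(r),\qquad\lambda,r\ge0,
\end{equation}
and $r\phi(1)\le\phi(r)$ for $r\le1$.

\subsection{Dyadic decomposition in the position variable}

Take an even $\chi\in C_c^\infty(\R^{d_1})$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$, acting on $x$ only, and let $\Delta_j=S_j-S_{j-1}$. For smooth $g$ and any $J$ we have $g=S_Jg+\sum_{j>J}\Delta_jg$.

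\begin{lem}\label{LP}
Let $g$ be smooth and $\delta=2^{-j}$.
\begin{enumerate}
\item[\rm(i)] $\|\Delta_jg\|\le C\|g\|$, $\ \|\nabla_xS_jg\|\le C\delta^{-1}\|g\|$, and $\|\nabla_x\Delta_jg\|\le C\delta^{-1}\|\Delta_jg\|$.
\item[\rm(ii)] $\Delta_jg=\dv_x\Xi$ for a smooth $\Xi$ with $\|\Xi\|\le C\delta\|\Delta_jg\|$.
\item[\rm(iii)] If $f$ is bounded and $|f(x,v)-f(x',v)|\le\psi(|x-x'|)$, then
$$\|\Delta_j(fg)-f\Delta_jg\|\le C\psi(\delta)\|g\|,\qquad\|\Delta_jf\|\le C\psi(\delta).$$
\end{enumerate}
\end{lem}

\begin{proof}
The operators $S_j$ and $\Delta_j$ are convolutions with kernels $\delta^{-d_1}k(\cdot/\delta)$, with fixed Schwartz functions $k$. This and $\Delta_j=S_{j+1}\Delta_j$ give (i). For (ii), apply to $\Delta_jg$ the multiplier $-\mathrm i\xi|\xi|^{-2}(\chi(\delta\xi/2)-\chi(4\delta\xi))$. Its last factor is $1$ on the spectrum of $\Delta_jg$, and its kernel has $L^1$ norm $C\delta$ by scaling. The commutator in (iii) is bounded by $\|g\|\int|k(y)|\psi(\delta|y|)\dif y$, so \eqref{dbl} gives the first inequality. The second is the case $g=1$.
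\end{proof}

\subsection{Gradient estimates for the linear system}

Let $A_t$ (symmetric), $B_t$ and $\beta_t\in\R^d$ be bounded and measurable on $[0,T]$, with $\kappa^{-1}I\le A_t\le\kappa I$ and
\begin{equation}\label{B}
|B_t|\le\kappa,\qquad\eqref{hyp}\text{ holds with }c=\kappa^{-1}.
\end{equation}
Let $P_{s,t}$ be the transition operators of
\begin{equation}\label{K0}
\sK_t^0=\tr(A_t\nabla_v^2)+B_tv\cdot\nabla_x+\beta_t\cdot\nabla .
\end{equation}
For regular $w$, It\^o's formula gives Duhamel's formula
\begin{equation}\label{Duh}
w_s=P_{s,t}w_t-\int_s^tP_{s,q}(\partial_q+\sK^0_q)w_q\,\dif q .
\end{equation}
Fix $(s,z_0)$, and let $\dot\theta_t=(B_t\theta_t^{(2)},0)+\beta_t$ with $\theta_s=z_0$. Put $\Gamma_{q,t}=\int_q^tB_r\dif r$. Solving the linear SDE, we find $P_{s,t}g(z)=\E g(\theta_t+M_t(z-z_0)+G_t)$, where
$$
M_t(x,v)=(x+\Gamma_{s,t}v,v),\qquad G_t=\Big(\int_s^t\Gamma_{q,t}\sqrt{2A_q}\,\dif W_q,\ \int_s^t\sqrt{2A_q}\,\dif W_q\Big).
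$$
We write $\|g\|_{(t)}:=\|g(\theta_t+G_t)\|_{L^2(\mP)}$, which is at most $\|g\|$.

\begin{lem}\label{Gauss}
Let $h=t-s>0$. For smooth $g$ and $k+i+l\le2$,
\begin{equation}\label{grad}
\big|\nabla_v^kP_{s,t}(\nabla_x^i\nabla_v^lg)\big|(z_0)\le Ch^{-(k+3i+l)/2}\|g\|_{(t)} .
\end{equation}
Moreover,
\begin{equation}\label{size}
\|G_t\|_{L^2}\le C\sqrt h,\quad \big\|\psi(|G_t^{(1)}|)\big\|_{L^2}\le Ch\phi(1),\quad\big\|(\phi+\psi)(|G_t|)\big\|_{L^2}\le C\phi(\sqrt h).
\end{equation}
\end{lem}

\begin{proof}
Let $D(x,v)=(h^{3/2}x,h^{1/2}v)$. We first show that the covariance of $D^{-1}G_t$ lies between $C^{-1}I$ and $CI$. Its quadratic form at a unit vector $(\xi,\eta)$ is comparable to
$$
\frac1h\int_s^t|\mu(q)|^2\dif q,\qquad\mu(q):=h^{-1}\Gamma_{q,t}^*\xi+\eta .
$$
Clearly $|\mu|\le1+\kappa$. Also $\mu(t)=\eta$, and $\max_q|\mu(q)-\mu(s)|\ge|\xi|/\kappa$ by \eqref{B}. Hence $\max|\mu|\ge|\eta|\vee\frac{|\xi|}{2\kappa}\ge\frac1{3\kappa}$. Since $\mu$ is $\frac\kappa h$-Lipschitz, $|\mu|\ge\frac1{6\kappa}$ on a subinterval of length $\frac h{6\kappa^2}$. This proves the claim.

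The Gaussian density $p$ of $D^{-1}G_t$ thus satisfies $|\nabla^mp(y)|\le C(1+|y|^2)p(y)$ for $m\le2$, and
$$
P_{s,t}g(z)=\int g(\theta_t+Dy)\,p\big(y-D^{-1}M_t(z-z_0)\big)\dif y .
$$
Integration by parts moves a derivative $\nabla_x$ or $\nabla_v$ from $g$ to $p$ at the cost of a factor $h^{-3/2}$ or $h^{-1/2}$. An outer derivative $\nabla_v$ falls on $p$ and costs $Ch^{-1/2}$, because $|\Gamma_{s,t}|\le\kappa h$. The Cauchy--Schwarz inequality now gives \eqref{grad}. Finally, \eqref{size} follows from the bounded moments of $D^{-1}G_t$, \eqref{dbl} and $h\le1$.
\end{proof}

\paragraph{Remark 2.1.} Conversely, suppose that $\|\nabla_xP_{s,t}g\|\le Ch^{-3/2}\|g\|$, as asserted in \cite[Section 2.4]{WZ}. Taking $g=\sin(\xi\cdot x)$ with $|\xi|=\e Ch^{-3/2}$ gives
$$2\le\mathrm{Var}(\xi\cdot G_t^{(1)})\le8\kappa h\max_{r\in[s,t]}|\Gamma_{s,r}^*\xi|^2,$$
which is \eqref{hyp}. In \cite{WZ}, $B_t$ is $\nabla_vb_t^{(1)}$ evaluated along a characteristic. By equicontinuity, the same condition then holds on short time intervals at a fixed point.

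\section{An estimate for degenerate parabolic equations}

On $[0,T]\times\R^d$ consider the operator
$$
\sK_t=\tr(a_t\nabla_v^2)+B_tv\cdot\nabla_x+f_t\cdot\nabla,\qquad f=(f^{(1)},f^{(2)}),
$$
with measurable coefficients. It acts componentwise on vector functions. Call a measurable function $g$, with values in $\R$ or $\R^d$, \emph{admissible} if
$$
\|g\|\le\phi(1),\qquad|g_t(x,v)-g_t(x',v')|\le\psi(|x-x'|)+\phi(|v-v'|).
$$
\begin{enumerate}
\item[\bf(M$_\eps$)] $B$ satisfies \eqref{B}, $f$ is admissible, $a$ is symmetric with $\kappa^{-1}I\le a\le\kappa I$, and
$$
|a_t(z)-a_t(z')|\le\psi(|z-z'|),\qquad|f_t^{(1)}(x,v)-f_t^{(1)}(x,v')|\le\eps|v-v'| .
$$
\end{enumerate}

\begin{thm}\label{PDE}
There are $\eps=\eps(\kappa,d)>0$ and $T_0=T_0(\kappa,d,\phi)\in(0,1]$ with the following property. If {\bf(M$_\eps$)} holds, $T\le T_0$ and $g$ is admissible, then there are regular functions $u^k$ with $u_T^k=0$ and
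$$
\|\nabla u^k\|+\|\nabla\nabla_vu^k\|\le\tfrac12,\qquad\lim_{k\to\infty}\|(\partial_t+\sK_t)u^k+g\|=0 .
$$
\end{thm}

It matters for the localization in Section 4 that $\eps$ does not depend on $\phi$.

\subsection{Smooth solutions and a priori estimates}

In this subsection {\bf(M$_\eps$)} holds, $g$ is admissible, and $a,f,g$ are smooth. Let $Z_{s,t}(z)$ be the flow of the SDE with drift $(B_tv,0)+f_t$ and noise coefficient $\sqrt{2a_t}$. These coefficients have bounded spatial derivatives of every positive order. By the classical theory of Kolmogorov's equation (see \cite[Chapter 2]{Kr}), $u_s(z):=\E\int_s^Tg_t(Z_{s,t}(z))\dif t$ is regular and solves
\begin{equation}\label{eq}
(\partial_t+\sK_t)u+g=0,\qquad u_T=0 .
\end{equation}
In particular $N:=\|\nabla u\|+\|\nabla\nabla_vu\|$ is finite.

To estimate at a point $(s,z_0)$ we freeze along the characteristic
$$
\dot\theta_t=(B_t\theta^{(2)}_t,0)+f_t(\theta_t),\qquad\theta_s=z_0 .
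$$
That is, we use Section 2.2 with $\beta_t:=f_t(\theta_t)$. The first lemma treats the derivatives in $v$.

\begin{lem}\label{low}
Let $\omega(T):=\int_0^T\phi(\sqrt h)h^{-1}\dif h$. Then
$$\|u\|+\|\nabla_vu\|+\|\nabla_v^2u\|\le C\omega(T)(1+N).$$
\end{lem}

\begin{proof}
First, $\|u\|\le T\phi(1)\le\omega(T)$. Next take $A_t=a_t(\theta_t)$ in \eqref{K0}. By \eqref{eq}, we have $-(\partial_t+\sK_t^0)u=g_t(\theta_t)+R_t$ with
$$
R_t=g_t-g_t(\theta_t)+(f_t-\beta_t)\cdot\nabla u_t+\tr\big((a_t-A_t)\nabla_v^2u_t\big).
$$
By \eqref{size}, $\|R_t\|_{(t)}\le C\phi(\sqrt{t-s})(1+N)$. The term $g_t(\theta_t)$ is constant in space. So for $k=1,2$, \eqref{Duh} and \eqref{grad} give
$$
|\nabla_v^ku_s(z_0)|\le C\int_s^T(t-s)^{-k/2}\|R_t\|_{(t)}\dif t\le C\omega(T)(1+N).\qedhere
$$
\end{proof}

The second lemma treats the high frequencies in $x$, and is the main step.

\begin{lem}\label{high}
There are $\eps=\eps(\kappa,d)>0$ and $j_0=j_0(\kappa,d,\phi)\ge0$ such that under {\bf(M$_\eps$)},
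$$
\|\Delta_ju\|+\|\Delta_j\nabla_vu\|\le C2^{-j}\phi(2^{-j})(1+N),\qquad j\ge j_0 .
$$
\end{lem}

\begin{proof}
For $j\ge0$ put
$$\delta=2^{-j}=r^3,\qquad w=\Delta_ju,\qquad m=\|w\|+r\|\nabla_vw\|<\infty .$$
Then $\|\nabla_vw\|\le r^{-1}m$, and $\|\nabla_xw\|\le Cr^{-3}m$ by Lemma \ref{LP}(i).

\medskip\noindent{\bf(1)} \emph{The equation for $w$.} Let $\bar a$ be the convolution of $a$ in $z$ with a standard mollifier at scale $\delta$. Then $\kappa^{-1}I\le\bar a\le\kappa I$ and
\begin{equation}\label{abar}
\|a-\bar a\|\le\psi(\delta),\qquad\|\nabla\bar a\|\le C\psi(\delta)/\delta\le C\phi(r)/r .
\end{equation}
Take $A_t=\bar a_t(\theta_t)$ in \eqref{K0}. Applying $\Delta_j$ to \eqref{eq}, we obtain
\begin{equation}\label{weq}
-(\partial_t+\sK_t^0)w=R+\dv_vF+E,
\end{equation}
where
\begin{align*}
R&=\Delta_jg+(\Delta_j\sK u-\sK\Delta_ju)+\tr\big((a-\bar a)\nabla_v^2w\big),\\
F&=(\bar a-A)\nabla_vw,\\
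E&=(f^{(1)}-\beta^{(1)})\cdot\nabla_xw+(f^{(2)}-\beta^{(2)}-\dv_v\bar a)\cdot\nabla_vw .
\end{align*}
The operator $\Delta_j$ commutes with $\nabla$ and with $B_tv\cdot\nabla_x$. The commutator in $R$ therefore involves only $a$ and $f$, multiplying $\nabla_v^2u$ and $\nabla u$. By Lemma \ref{LP} and \eqref{abar},
\begin{equation}\label{R}
\|R\|\le C\psi(\delta)(1+N).
\end{equation}

\noindent{\bf(2)} \emph{The freezing errors.} Let $K\ge1$ be a number to be chosen, and let $0<h=q-s\le Kr^2$ with $q\le T$. Use {\bf(M$_\eps$)}, \eqref{size}, \eqref{abar} and $r\phi(1)\le\phi(r)$ to get
\begin{gather*}
\|f_q^{(1)}-\beta_q^{(1)}\|_{(q)}\le C\big(h\phi(1)+\eps\sqrt h\big)\le CKr(\phi(r)+\eps),\\
\|f^{(2)}-\beta^{(2)}-\dv_v\bar a\|\le C\phi(r)/r,\qquad\|\bar a_q-A_q\|_{(q)}\le C\sqrt h\,\phi(r)/r .
\end{gather*}
Consequently
\begin{equation}\label{EF}
\|E_q\|_{(q)}+h^{-1/2}\|F_q\|_{(q)}\le CK(\phi(r)+\eps)r^{-2}m .
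\end{equation}

\noindent{\bf(3)} \emph{Contraction.} Let $t=(s+Kr^2)\wedge T$ and $k\in\{0,1\}$. If $t=T$, then $w_t=0$. Otherwise write $w_t=\dv_x\Xi$ with $\|\Xi\|\le Cr^3m$, by Lemma \ref{LP}(ii), and apply \eqref{grad}. In both cases
$$
r^k|\nabla_v^kP_{s,t}w_t|(z_0)\le Cr^k(Kr^2)^{-(k+3)/2}r^3m\le CK^{-3/2}m .
$$
Insert \eqref{weq} in \eqref{Duh}. By \eqref{grad} and \eqref{EF},
$$
r^k|\nabla_v^kw_s(z_0)|\le CK^{-3/2}m+C\Big(\|R\|+K(\phi(r)+\eps)r^{-2}m\Big)\int_0^{Kr^2}r^kh^{-k/2}\dif h .
$$
The integral is at most $2Kr^2$. Taking the supremum over $(s,z_0)$ and summing over $k$, we find
$$
m\le C_0\big(K^{-3/2}+K^2(\phi(r)+\eps)\big)m+C_0Kr^2\|R\|,\qquad C_0=C_0(\kappa,d).
$$
Choose $K$ with $C_0K^{-3/2}\le\frac14$, then $\eps=(8C_0K^2)^{-1}$, and then $j_0$ with $\phi(2^{-j_0/3})\le\eps$. For $j\ge j_0$ the first term on the right is at most $m/2$, so $m\le Cr^2\|R\|$. By \eqref{R},
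$$
\|w\|+\|\nabla_vw\|\le m/r\le Cr\psi(\delta)(1+N)=C\delta\phi(\delta)(1+N).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{PDE}}

Take $\eps$ from Lemma \ref{high}, and suppose first that $a,f,g$ are smooth. For $J\ge j_0$, Lemmas \ref{LP}(i) and \ref{high} give
$$
\|\nabla_xu\|+\|\nabla_x\nabla_vu\|\le C2^J\big(\|u\|+\|\nabla_vu\|\big)+C(1+N)\sum_{j>J}\phi(2^{-j}).
$$
Together with Lemma \ref{low}, this yields
$$
N\le C\Big(2^J\omega(T)+\sum_{j>J}\phi(2^{-j})\Big)(1+N).
$$
Since $\phi$ is Dini, the series converges and $\omega(T)\to0$ as $T\to0$. Choose first $J$ and then $T_0$ so that the factor in front of $1+N$ is at most $\frac13$ for $T\le T_0$. Then $N\le\frac12$.

In general, mollify $a,f,g$ in $z$. This preserves {\bf(M$_\eps$)} and admissibility, and the mollifications $a^k,f^k,g^k$ converge uniformly. The corresponding solutions $u^k$ of \eqref{eq} have $N\le\frac12$, and therefore
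$$
\|(\partial_t+\sK_t)u^k+g\|\le\|a-a^k\|+\|f-f^k\|+\|g-g^k\|\to0 .
$$
This proves the theorem.\qed

\section{Proofs of the main results}

We first reduce $\sL$ locally to the operator of Section 3.

\begin{lem}\label{loc}
Assume {\bf(A1)}, {\bf(A2)} and {\bf(A3$'$)}, and let $n\in\N$. Every $z_*\in\R^d$ has an open neighbourhood $O$ such that $\sL=\sK$ on $[0,n]\times O$, where $\sK$ satisfies {\bf(M$_\eps$)} on $[0,n]\times\R^d$ for some $\kappa$ and $\phi$, with $\eps=\eps(\kappa,d)$ as in Theorem \ref{PDE}.
\end{lem}

\begin{proof}
Put $B_t=\nabla_vb_t^{(1)}(z_*)$. Choose $\kappa$ so that \eqref{B} holds on $[0,n]$ and $\kappa^{-1}I\le\Sigma_t(z)\le\kappa I$ for $t\le n$, $|z-z_*|\le1$. This determines $\eps$. Let $O\ni z_*$ be a product of open balls in $\R^{d_1}$ and $\R^{d_2}$, with $\mathrm{diam}\,O\le1$, so small that $|\nabla_vb_t^{(1)}-B_t|\le\eps$ on $[0,n]\times\bar O$. The nearest-point projection $\pi$ onto $\bar O$ acts on $x$ and $v$ separately and is $1$-Lipschitz. Set
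$$
a_t=\Sigma_t\circ\pi,\qquad f_t=\big(b_t-(B_tv,0)\big)\circ\pi .
$$
Then $f$ is bounded and $f^{(1)}$ is $\eps$-Lipschitz in $v$. The other bounds in {\bf(M$_\eps$)} follow from {\bf(A2)} and {\bf(A3$'$)}, if $\phi$ is a large multiple of the majorant \eqref{maj} of $\phi_{n'}$ for some $n'\ge n\vee(|z_*|+1)$.
\end{proof}

After a shift of time, Theorem \ref{PDE} applies to this $\sK$ on each subinterval of $[0,n]$ of length at most $T_0$.

\begin{proof}[Proof of Theorem \ref{TW}]
Weak solutions exist, for any initial time and law, when the coefficients are bounded, measurable, and continuous in $z$ \cite[Theorem 6.1.7]{SV}. The same holds under linear growth, by truncation and tightness.

Let $\sK$ be as in Lemma \ref{loc}, extended by zero for $t>n$, and let $Z$ solve its martingale problem. Every $g\in C_c^\infty(\R^{1+d})$ is a multiple of an admissible function. On an interval $[s,s']\subset[0,n]$ of length at most $T_0$, Theorem \ref{PDE} and It\^o's formula give
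$$
\E\int_s^{s'}g_t(Z_t)\dif t=\lim_{k\to\infty}\E u_s^k(Z_s).
$$
By continuity of paths, the law of $Z_s$ determines that of $Z_t$ for $t\in[s,s']$, and by iteration for all $t\ge s$. Uniqueness of the one-time marginals, for all initial times and laws, implies uniqueness in law \cite[Theorem 4.4.2]{EK}. So the martingale problem for $\sK$ is well-posed.

We now use the localization principle \cite[Theorems 4.6.1 and 4.6.2]{EK}: a martingale problem is well-posed if it is solvable for every initial law and its generator agrees, on each member of a countable open cover, with that of a well-posed problem. Applied to $(t,Z_t)$ and the sets $[0,n)\times O$, it proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
{\bf(1a)} \emph{Local uniqueness.} Let $Z,Z'$ solve \eqref{SDE}, with the same $W$ and $z$, on $[0,\tau]$ for a stopping time $\tau\le n$. Take $O$ and $\sK$ from Lemma \ref{loc} for the interval $[0,n+1]$. Let $\gamma\in\sC$ be such that {\bf(A3)} holds on $[0,n+1]\times\bar O$, and set $\varrho(q)=q\gamma(\sqrt q)$, $\varrho(0)=0$. By \eqref{gam} and the definition of $\sC$, there is $q_0>0$ such that
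$$
\varrho\text{ is increasing and }\varrho(q)\ge cq\text{ on }[0,2q_0],\qquad\int_{0}^{q_0}\frac{\dif q}{\varrho(q)}=\infty .
$$
Shrink $O$ so that $9(\mathrm{diam}\,O)^2\le q_0$. Fix $s\in[0,n]$. On the event
$$\Omega_s=\{s\le\tau,\ Z_s=Z_s'\in O\},$$
let $\tau'$ be the minimum of $\tau$, $s+T_0$, and the first time after $s$ at which $Z$ or $Z'$ leaves $O$. We claim that
\begin{equation}\label{claim}
Z=Z'\ \text{on }[s,\tau'],\quad\text{a.s. on }\Omega_s .
\end{equation}

Apply Theorem \ref{PDE} on $[s,s+T_0]$ with $g=f$, and put
$$\Theta_t(z)=z+u_t^k(z),\qquad e^k=(\partial_t+\sK_t)u^k+f .$$
On $[s,\tau']$, It\^o's formula gives
$$
\dif\Theta_t(Z_t)=\big[(B_tV_t,0)+e_t^k(Z_t)\big]\dif t+(\nabla_v\Theta_t\,\sigma_t)(Z_t)\dif W_t,
$$
and the same holds for $Z'$. Let $D_t=|Z_t-Z_t'|^2$ and $Q_t=4|\Theta_t(Z_t)-\Theta_t(Z_t')|^2$. Since $\|\nabla u^k\|\le\frac12$, we have $D_t\le Q_t\le9D_t\le q_0$. The map $\nabla_v\Theta_t$ is bounded and $\frac12$-Lipschitz, uniformly in $k$. Hence by {\bf(A3)} and $D_t\le C\varrho(D_t)$,
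$$
\dif Q_t\le C\big(\varrho(D_t)+\|e^k\|\big)\dif t+\dif(\text{martingale}),\qquad Q_s=0,
$$
with $C$ independent of $k$. For $0<\eta\le q_0$, the function $\Lambda_\eta(q)=\int_0^q\varrho(p+\eta)^{-1}\dif p$ is $C^2$, increasing and concave on $[0,q_0]$, and $\Lambda_\eta'(Q_t)\varrho(D_t)\le1$. So for $t\ge s$, It\^o's formula yields
$$
\E\big[1_{\Omega_s}\Lambda_\eta(D_{t\wedge\tau'})\big]\le\E\big[1_{\Omega_s}\Lambda_\eta(Q_{t\wedge\tau'})\big]\le C\Big(1+\frac{\|e^k\|}{\varrho(\eta)}\Big).
$$
Let $k\to\infty$ and then $\eta\downarrow0$. Since $\Lambda_\eta(q)\uparrow\infty$ for each $q>0$, we get $D_{t\wedge\tau'}=0$ a.s. on $\Omega_s$. This proves \eqref{claim}.

\medskip\noindent{\bf(1b)} \emph{Pathwise uniqueness.} Cover $\R^d$ by countably many such sets $O$, each with its own $T_0$. Outside one null set, \eqref{claim} holds for all of them and for all rational $s\in[0,n]$. Let $t_*=\sup\{t\le\tau:Z=Z'\text{ on }[0,t]\}$, and suppose that $t_*<\tau$. Choose $O\ni Z_{t_*}$, and then a rational $s\in[0,t_*]$ such that $t_*<s+T_0$ and $Z$ stays in $O$ during $[s,t_*]$. Then $\tau'>t_*$, and \eqref{claim} contradicts the definition of $t_*$. Hence $Z=Z'$ on $[0,\tau]$.

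\medskip\noindent{\bf(1c)} \emph{Existence.} Consider \eqref{SDE} stopped at $\tau_n=n\wedge\inf\{t:|Z_t|\ge n\}$. This is an SDE with bounded predictable coefficients. It has a weak solution: multiply $b$ and $\sigma$ by a continuous cutoff, use the existence theorem for bounded coefficients continuous in $z$ \cite[Theorem 6.1.7]{SV}, and stop. It is pathwise unique by (1b). Weak existence and pathwise uniqueness give a strong solution, by the Yamada--Watanabe theorem \cite[Chapter IV, Theorem 1.1]{IW}. By (1b) again, these solutions are consistent in $n$. They define the unique solution up to $\zeta=\lim_n\tau_n$.

\medskip\noindent{\bf(2)} Here the equation for $V$ is closed. Adjoin to it $\dif\tilde X_t=V_t\dif t$ in $\R^{d_2}$. The system for $(\tilde X,V)$ satisfies the hypotheses of (1) with $B_t=I$, so $V$ exists and is unique up to its explosion time. Then $X_t=x+\int_0^tb_s^{(1)}(V_s)\dif s$ is determined by $V$ and cannot explode earlier.

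\medskip\noindent{\bf(3)} Fix $T>0$ and let $c=\Phi(T)$. By It\^o's formula and Gronwall's inequality, $\E H(Z_{T\wedge\tau_n})\le\e^{cT}H(z)$. Since $H$ tends to infinity, $\mP(\tau_n\le T)\to0$. Thus $\zeta=\infty$ a.s.

Under \eqref{Lya}, the function $U=H^\alpha$ satisfies $\sL_tU\le cU$ and $|\sigma_t^*\nabla_vU|^2\le cU$ for $t\le T$. With $\lambda_t=\e^{-2ct}$,
$$
(\partial_t+\sL_t)\e^{\lambda_tU}\le\big(-2\lambda_t+\lambda_t+\tfrac12\lambda_t^2\big)cU\e^{\lambda_tU}\le0 .
$$
So $\e^{\lambda_tU(Z_t)}$ is a nonnegative supermartingale on $[0,T]$, and the maximal inequality gives
$$\mP\Big(\sup_{t\le T}U(Z_t)\ge k\Big)\le\e^{U(z)-\lambda_Tk},\qquad k\ge0 .$$
Summing over integers $k$ proves \eqref{mom} with
$$\Psi(T)=\sum_{k\ge0}\exp\big[(k+1)^{\alpha'/\alpha}-k\e^{-2T\Phi(T)}\big]<\infty .\qedhere$$
\end{proof}

\end{document}
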